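# One threshold and one extra item: a short proof of the Huang–Kakimura streaming theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Kakimura proved that a monotone submodular function can be maximized within a factor $1/2-\varepsilon$ under a knapsack constraint, in $O(1/\varepsilon)$ passes and small space. We give a self-contained proof of under a page, with better bounds. The algorithm fills the knapsack at one fixed density threshold and then adds the best item that still fits. We also give a short proof of their theorem for cardinality constraints, again with better bounds.

## 1. Introduction

### The problem

Let $f:2^E\to\mathbb R_{\ge0}$ be monotone and submodular on a set of $n\ge1$ items. Each item $x$ has an integer size $c(x)\in[1,K]$. A set $S$ is *feasible* if $c(S)=\sum_{x\in S}c(x)\le K$, and $\mathrm{OPT}$ is the largest value of a feasible set. A cardinality constraint is the case $c\equiv1$.

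In each pass the items arrive in arbitrary order. Oracle calls and arithmetic operations take unit time, and an item or a number takes unit space. We assume $0<\varepsilon<1$ and $K\ge2$; for $K=1$ the best singleton is optimal.

### Results

**Theorem 1 (knapsack).** A deterministic algorithm finds a feasible set of value at least $(1/2-\varepsilon)\mathrm{OPT}$ in three passes, $O(K\varepsilon^{-1}\log K)$ space and $O(n\varepsilon^{-1}\log K)$ time.

**Theorem 2 (cardinality).** If $c\equiv1$, a deterministic algorithm finds a feasible set of value at least $(1-1/e-\varepsilon)\mathrm{OPT}$ in $O(1/\varepsilon)$ passes, $O(K)$ space and $O(n/\varepsilon)$ time.

Theorem 1 implies the main theorem of Huang and Kakimura [1, Theorem 1.2]. Theorem 2 implies both parts of [1, Theorem 1.1]. No outside result is used in either proof.

### Previous results

The table compares algorithms with ratio $1/2-\varepsilon$ for a knapsack constraint. A single pass is known to give $0.4-\varepsilon$ [9].

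| Source | Passes | Space | Time |
|---|---|---|---|
| Huang–Kakimura [1] | $O(1/\varepsilon)$ | $O(K\varepsilon^{-7}\log^2K)$ | $O(n\varepsilon^{-8}\log^2K)$ |
| Avdiukhin–Yaroslavtsev–Zhou [2] | $O(1/\varepsilon)$ | $O(K)$ | $O(n/\varepsilon+n\log K)$ |
| Li–Feldman–Kazemi–Karbasi [3] (stated offline) | — | — | $O(n\varepsilon^{-1}\log(2/\varepsilon))$ |
| **Theorem 1** | 3 | $O(K\varepsilon^{-1}\log K)$ | $O(n\varepsilon^{-1}\log K)$ |
| Variant in §4.1 | 2 | $O(K/\varepsilon)$ | $O(n\varepsilon^{-1}\log K)$ |
| Variant in §4.2 | 3 | $O(K/\varepsilon)$ | $O(n\varepsilon^{-1}\log(2/\varepsilon))$ |

The proof in [1] builds a $0.39$-approximation and a $0.46$-approximation. It then reaches $1/2$ by a long numerical case analysis on the largest optimal items.

The simplest earlier proof I know is that of Sieve+Max [2], which uses less space and time than Theorem 1 but more passes. It has four components:

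1. A separate streaming algorithm estimates $\mathrm{OPT}$ within a constant factor.
2. Passes with decreasing thresholds simulate the density-greedy algorithm.
3. Prefixes of the resulting sequence are augmented by one item.
4. A differential inequality for piecewise-linear performance functions is applied where the largest optimal item stops fitting.

The algorithm of [3] also consists of estimation, greedy simulation and post-processing.

For a cardinality constraint, time $O(n/\varepsilon)$ is due to Kuhnle [4] and to Li et al. [3]. Kuhnle uses $O(1/\varepsilon)$ passes and $O(K\log K)$ space. Replacing his first pass by the algorithm of [13] gives $O(K)$ space at the price of $O(n\log K)$ extra time.

### What is new, and what is borrowed

The contribution is the proof of Theorem 1, which needs none of the four components above. Let $o$ be the largest optimal item. The idea of leaving room for $o$ comes from [2], whose analysis also contains the critical density $\mathrm{OPT}/(2(K-c(o)))$. Our observation is that this density can serve as a *fixed threshold*. Then the order of selection is irrelevant, only the final set needs augmenting, and the analysis is one lemma with two cases.

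Trying geometrically spaced thresholds in parallel comes from [5], and was used for knapsacks in [8]. Thresholding with one-item augmentation also appears for non-monotone objectives [10, 11], and [10] guesses $K-c(o)$. Few-pass algorithms for more general problems appear in [11, 12]. I could not consult the full texts of those two papers, so I claim no priority for the constant number of passes itself.

In Theorem 2 the second stage is the threshold greedy of [6], as used in [3, 4]. The new part is a short one-pass estimate of $\mathrm{OPT}$ in $O(K)$ space and $O(n)$ time.

### Notation

Write $S+x=S\cup\{x\}$, $S-x=S\setminus\{x\}$ and $f(x\mid S)=f(S+x)-f(S)$. Since $f$ is nonnegative and submodular, it is subadditive: $f(A\cup B)\le f(A)+f(B)$. Also, for $S\subseteq T$ and any $X$, adding the items of $X\setminus T$ to $T$ one at a time gives

$$
f(X)\le f(T\cup X)\le f(T)+\sum_{x\in X\setminus T}f(x\mid S). \tag{1}
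$$

Fix an optimal set $O$. By monotonicity we may take it to be nonempty.

## 2. Proof of Theorem 1

A *scan at threshold $\tau$* is one pass in which each arriving item $x$ is added to the current set $S$ if

$$
c(S+x)\le K\qquad\text{and}\qquad f(x\mid S)\ge\tau\,c(x).
$$

> **Algorithm.**
>
> **Pass 1.** Find the best singleton, and let $m$ be its value.
>
> **Pass 2.** For each $\tau=m(1+\varepsilon)^{-i}$ with integer $0\le i\le\log_{1+\varepsilon}K$, in parallel, scan at threshold $\tau$ starting from $\emptyset$. Call the result $S_\tau$.
>
> **Pass 3.** For each $\tau$, in parallel, find the best feasible set $S_\tau^+$ of the form $S_\tau+x$, where $x\in S_\tau$ is allowed.
>
> Return the best among the sets $S_\tau^+$ and the best singleton.

There are $O(\varepsilon^{-1}\log K)$ thresholds. Each needs $O(K)$ space and $O(1)$ time per item, which gives the resource bounds.

Let $o$ be an item of largest size in $O$, and put $b=K-c(o)$. Thus $c(O-o)\le b$.

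**Lemma 3.** For every $\tau>0$,
$$
f(S_\tau^+)\ge\min\{\tau b,\ \mathrm{OPT}-\tau b\}.
$$

*Proof.* Write $S=S_\tau$. If $c(S)>b$, summing the accepted gains gives $f(S_\tau^+)\ge f(S)\ge\tau c(S)\ge\tau b$.

If $c(S)\le b$, then $S+o$ is feasible, and there was room for every item of $O$ when it arrived. So each $x\in O\setminus S$ was rejected for its low gain, and submodularity gives $f(x\mid S)<\tau c(x)$. By (1) with $T=S+o$,
$$
\mathrm{OPT}\le f(S+o)+\tau\,c(O-o)\le f(S_\tau^+)+\tau b. \qquad\square
$$

It remains to find a threshold that balances the two terms. If $\mathrm{OPT}\le2m$, the best singleton suffices. Otherwise
$$
2m<\mathrm{OPT}\le m|O|\le m(b+1).
$$
Hence $1<b<K$, and $\tau^*=\mathrm{OPT}/(2b)$ lies in $[m/K,\,m]$. So the algorithm tries some $\tau$ with $\tau^*\le\tau\le(1+\varepsilon)\tau^*$. For this $\tau$, Lemma 3 gives
$$
f(S_\tau^+)\ge\min\Big\{\tfrac12,\ 1-\tfrac{1+\varepsilon}2\Big\}\,\mathrm{OPT}=\frac{1-\varepsilon}{2}\,\mathrm{OPT}.
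$$
This proves Theorem 1. $\blacksquare$

## 3. Proof of Theorem 2

We first estimate $\mathrm{OPT}$. As in [3, 4], the threshold grows with the value found so far. Here we discard the stored set whenever the threshold is raised, which keeps the space at $O(K)$. The lemma holds for arbitrary sizes.

**Lemma 4.** In one pass, $O(K)$ space and $O(n)$ time, one can compute a number $U$ with $\mathrm{OPT}\le U\le16\,\mathrm{OPT}$.

*Proof.* Start with $v=0$ and $S=\emptyset$. For each item $x$:

1. If $f(x\mid S)\ge v\,c(x)/K$, add $x$ to $S$.
2. If now $f(S)\ge v$, *restart*: set $v\leftarrow2f(S)$ and then $S\leftarrow\emptyset$.

At the end return $U=4v$.

Between items, either $S=\emptyset$ or $v\,c(S)/K\le f(S)<v$. In both cases $c(S)<K$, so the space is $O(K)$.

The restarts cut the stream into blocks $E_1,\dots,E_t$, the last possibly empty. The first item causes a restart, so $t\ge2$. Let $v_j$ be the value of $v$ used in block $j$, and let $S_j$ be the set built there. Then
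$$
v_{j+1}=2f(S_j)\ge2v_j\quad(j<t),\qquad f(S_t)\le v_t.
$$

Every $x\in E_j\setminus S_j$ has $f(x\mid S_j)<v_jc(x)/K$. So (1) gives $f(O\cap E_j)\le f(S_j)+v_j$. This is at most $v_{j+1}$ for $j<t$, and at most $2v_t$ for $j=t$. By subadditivity,
$$
\mathrm{OPT}\le(v_2+\dots+v_t)+2v_t\le4v_t=U.
$$

Conversely, $S_{t-1}$ is a feasible set plus at most one item. Hence $U=8f(S_{t-1})\le16\,\mathrm{OPT}$. $\square$

Now let $c\equiv1$ and compute $U$. If $U=0$, return $\emptyset$. Otherwise put
$$
\tau_i=(1-\varepsilon)^i\,U/K,\qquad p=\lceil4/\varepsilon\rceil.
$$
Starting from $\emptyset$, grow a single set $S$ by successive scans at thresholds $\tau_1,\dots,\tau_p$, and return it. In total this takes $p+1$ passes, $O(K)$ space and $O(n/\varepsilon)$ time.

Let $D=\mathrm{OPT}-f(S)$ be the current gap, which never increases. We claim:
$$
\text{if } |S|<K \text{ after } i \text{ scans, then } D\le K\tau_i. \tag{2}
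$$
For $i=0$ this follows from $\mathrm{OPT}\le U$. For $i\ge1$, every item outside $S$ was rejected in scan $i$ for its low gain, so it follows from (1).

If $|S|<K$ at the end, then (2) gives
$$
D\le K\tau_p\le16e^{-4}\,\mathrm{OPT}\le\mathrm{OPT}/e.
$$

Otherwise $K$ items were accepted. When an item is accepted in scan $i$, the set was not full after $i-1$ scans. By (2), the item gains at least $\tau_i=(1-\varepsilon)\tau_{i-1}\ge(1-\varepsilon)D/K$, where $D$ is the gap just before it is added. So the final gap satisfies
$$
D\le\Big(1-\frac{1-\varepsilon}{K}\Big)^K\mathrm{OPT}\le e^{\varepsilon-1}\,\mathrm{OPT}\le(1/e+\varepsilon)\,\mathrm{OPT}.
$$
This proves Theorem 2. $\blacksquare$

## 4. Two variants of Theorem 1

This section is not needed for the theorems of [1]. Both variants change only which thresholds are tried, and both keep the best singleton as a candidate. In the analysis we may therefore assume $\mathrm{OPT}>2m$.

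### 4.1 Two passes and $O(K/\varepsilon)$ space

We merge Passes 1 and 2 using the moving window of thresholds from [5, 7]. Start with $L=0$. When an item $x$ arrives:

1. Replace $L$ by the maximum of $L$, $f(\{x\})$ and the values of the stored sets.
2. Keep one scan for each integer power $\tau$ of $1+\varepsilon$ in $[L/(2K),\,2L]$. Start new scans from $\emptyset$, and drop those below the window.
3. Offer $x$ to every current scan.

A second pass augments the surviving sets as before. The time is still $O(n\varepsilon^{-1}\log K)$.

A scan that starts late misses nothing. Each earlier item $x$ had $f(x\mid\emptyset)\le L<\tau\le\tau c(x)$ on arrival, so it would have been rejected. Thus every surviving scan holds exactly $S_\tau$.

At the end $m\le L\le\mathrm{OPT}$, so $L/(2K)\le\tau^*\le m\le L$. The final window therefore contains a threshold in $[\tau^*,(1+\varepsilon)\tau^*]$, and Lemma 3 gives the ratio.

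Before step 3, each stored set satisfies $\tau|S_\tau|\le f(S_\tau)\le L$. So the scan at $\tau$ uses $O(L/\tau)$ space. Over the window these bounds form a geometric series with sum $O(K/\varepsilon)$. $\square$

### 4.2 Three passes, $O(K/\varepsilon)$ space and linear time

In Pass 1, also compute $U$ by Lemma 4, and stop if $U=0$. Then use the thresholds
$$
(1+\varepsilon)^i\,\frac{U}{32K},\qquad 0\le i\le\big\lceil\log_{1+\varepsilon}(32/\varepsilon)\big\rceil.
$$
The time is $O(n\varepsilon^{-1}\log(2/\varepsilon))$, matching [3]. A threshold above $U$ accepts nothing and yields the best singleton, so it can be skipped. Every other threshold uses $O(U/\tau)$ space, for a total of $O(K/\varepsilon)$.

Each number in $[\mathrm{OPT}/(2K),\ \mathrm{OPT}/(\varepsilon K)]$ rounds up to a threshold within a factor $1+\varepsilon$. If $b\ge\varepsilon K/2$, this interval contains $\tau^*$, and Lemma 3 gives the ratio.

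If $b<\varepsilon K/2$, take a threshold $\tau\in[\mathrm{OPT}/K,\ 2\,\mathrm{OPT}/K]$. When $c(S_\tau)\ge K/2$, we have $f(S_\tau)\ge\tau K/2\ge\mathrm{OPT}/2$. Otherwise there was room for every item of $O-o$, so (1) and subadditivity give
$$
f(S_\tau)\ge f(O-o)-\tau b\ge(\mathrm{OPT}-m)-\varepsilon\,\mathrm{OPT}\ge(1/2-\varepsilon)\,\mathrm{OPT}. \qquad\square
$$

## References

1. C.-C. Huang and N. Kakimura. Multi-pass streaming algorithms for monotone submodular function maximization. arXiv:1802.06212, 2018.
2. D. Avdiukhin, G. Yaroslavtsev and S. Zhou. "Bring your own greedy"+Max: near-optimal 1/2-approximations for submodular knapsack. AISTATS 2020; arXiv:1910.05646.
3. W. Li, M. Feldman, E. Kazemi and A. Karbasi. Submodular maximization in clean linear time. NeurIPS 2022; arXiv:2006.09327.
4. A. Kuhnle. Quick streaming algorithms for maximization of monotone submodular functions in linear time. AISTATS 2021; arXiv:2009.04979.
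5. A. Badanidiyuru, B. Mirzasoleiman, A. Karbasi and A. Krause. Streaming submodular maximization: massive data summarization on the fly. KDD 2014.
6. A. Badanidiyuru and J. Vondrák. Fast algorithms for maximizing submodular functions. SODA 2014.
7. E. Kazemi, M. Mitrovic, M. Zadimoghaddam, S. Lattanzi and A. Karbasi. Submodular streaming in all its glory: tight approximation, minimum memory and low adaptive complexity. ICML 2019; arXiv:1905.00948.
8. Q. Yu, E. L. Xu and S. Cui. Streaming algorithms for news and scientific literature recommendation: submodular maximization with a $d$-knapsack constraint. arXiv:1603.05614, 2016.
9. C.-C. Huang and N. Kakimura. Improved streaming algorithms for maximizing monotone submodular functions under a knapsack constraint. *Algorithmica*, 2021.
10. Z. Liu and Z. Zhang. Linear-query deterministic approximation for non-monotone submodular maximization under a knapsack constraint. arXiv:2609.25679, 2026.
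11. K. Han et al. Approximation algorithms for submodular data summarization with a knapsack constraint. SIGMETRICS 2021.
12. S. Cui et al. Streaming algorithms for constrained submodular maximization. *Proc. ACM Meas. Anal. Comput. Syst.*, 2022.
13. A. Chakrabarti and S. Kale. Submodular maximization meets streaming: matchings, matroids, and more. *Mathematical Programming* 154:225–247, 2015.
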